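\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\AC}{\mathrm{AC}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\BPLi}{\mathrm{BPL}(\infty)}
\newcommand{\BQLi}{\mathrm{BQL}(\infty)}
\newcommand{\val}{\operatorname{val}}
\newcommand{\E}{\operatorname{E}}
\def\qed{\hfill\rule{0.2cm}{0.2cm}\vspace{3mm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{On the long-term behavior of space-bounded processes\\ with and without a qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the probability that a finite Markov chain ever visits a given
state can be approximated, with inverse polynomial relative error, in
logspace-uniform $\AC^1$. No assumption is made on the size of the transition
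probabilities or on the time the chain takes to converge. For a
space-constructible bound $s(n)=\Omega(\log n)$ we obtain the following.
\begin{itemize}
\item Every bounded-error probabilistic Turing machine running in space $s$,
with algebraic transition probabilities and no bound on its running time, can
be simulated deterministically in parallel time $O(s)$, that is, by uniform
unbounded fan-in circuits of depth $O(s)$ and size $2^{O(s)}$. The earlier
bound, which goes back to Borodin, Cook, and Pippenger, is depth
$O(s^2/\log s)$.
\item If such a machine is given a single qubit, it can simulate, still with
bounded error, every unbounded-error quantum Turing machine that runs in space
$s$ with algebraic amplitudes.
\end{itemize}
So when time is not restricted, bounded-error logspace with one qubit is
strictly stronger than bounded-error classical logspace unless
$\PL\subseteq\AC^1$. The main theorem also places in $\AC^1$ the entrywise
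approximation of stationary distributions, and the cost of a minimum
arborescence with costs written in binary.
\end{abstract}

\section{Introduction}

This paper is about the difficulty of predicting what a process with little
memory will eventually do, and about whether a quantum process is harder to
predict than a classical one. Watrous \cite{Watrous99a,Watrous99b} proved that
a quantum machine running in space $s$, with algebraic amplitudes and no time
limit, can be simulated by an unbounded-error probabilistic machine in space
$O(s)$. By a theorem of Borodin, Cook, and Pippenger \cite{BCP83}, its outcome
can then be predicted by circuits of depth $O(s^2)$, however long it runs.
With unbounded error, quantum and classical space therefore have the same
power.

The case of bounded error is the one of greater interest, and these simulations
leave it open. Write $\BPLi$ and $\BQLi$ for classical and quantum
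bounded-error logspace without a time limit. Le Gall, Nishimura, and
Yakary{\i}lmaz \cite{LNY21} showed that $\BQLi=\PL$. The classical class
contains NL \cite{Gill77} and is contained in PL, and we know of no better
upper bound for it (see \cite{Saks96} for background). The available
simulations express the acceptance probability as a ratio of determinants. They
make no use of the error bound, and they treat classical and quantum processes
alike.

We show that $\BPLi\subseteq\AC^1$. In terms of the depth of unbounded fan-in
circuits, the bound falls from $O(\log^2 n/\log\log n)$ \cite{BCP83,CSV84} to
$O(\log n)$, which is also the best bound known for NL. We then show that a
single qubit raises the power of the classical model to all of PL. If that
qubit could be simulated classically with bounded error in logspace, even with
unlimited time, the sign of an integer determinant could be computed in
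$\AC^1$. This separation is conditional, and it concerns the model without a
time limit. We do not settle whether the polynomial-time class BQL
\cite{TaShma13} is larger than L, nor do we improve the space bound $O(s^2)$.

The closest classical results concern polynomial-time processes. Cheng and Wang
\cite{CW24} proved $\mathrm{BPL}\subseteq\AC^1$, and $\mathrm{BPL}=\mathrm{L}$
has since been announced \cite{OpenAI26}. Cheng, Huang, and Wu \cite{CHW26}
approximate $\#\mathrm{SAC}^1$ functions with small relative error in $\AC^1$,
which covers sums over paths of polynomial length. A chain with $n$ states may
need $2^{\Omega(n)}$ steps to converge, however, and repeated squaring then
takes $\Omega(n)$ rounds. Its hitting probabilities are ratios of sums over
forests, and such sums require monotone arithmetic circuits of exponential size
\cite{JS82}. With division they can be computed without subtraction, by
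removing one state at a time \cite{GTH85,FGK16}. Our main task is to reduce the
depth of such an elimination from $n$ to $O(\log n)$.

Several of our tools are borrowed. Removing a set of states that the walk
leaves quickly, and truncating the resulting series, is a device from Laplacian
solvers \cite{KLPSS16}. Shortcutting a walk through a set in which it lingers
is used in sampling arborescences \cite{AHSS21}. Producing leading digits first
is the principle of on-line arithmetic \cite{TE77}. The use of a qubit as an
analog counter is due to Aaronson and Drucker \cite{AD11}, and we obtain small
rotations from commutators as in the Solovay--Kitaev theorem \cite{Kitaev97}.

\section{Classical and quantum processes}
\label{sec:processes}

A \emph{floating-point number} is a number $\mu 2^{e}$ given by integers
$\mu\geq0$ and $e$, both in binary. A \emph{weighted graph} assigns a weight
$a(u,v)\geq0$ to each ordered pair of vertices. Its \emph{walk} moves from $u$
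to $v$ with probability proportional to $a(u,v)$, and stays at $u$ if all these
weights vanish.

For a set $S$ of vertices, an \emph{$S$-forest} is a map $f$ from $S$ to the
vertex set that has no cycles, so that iterating $f$ always leads out of $S$.
Its weight is $\prod_{u\in S}a(u,f(u))$. Let $Z(S)$ be the total weight of the
$S$-forests, with $Z(\emptyset)=1$. Let $Z(S;x\to w)$ be the total weight of
those in which $w$ is the first of $x,f(x),f(f(x)),\ldots$ to lie outside $S$.
We use the following form of the matrix-tree theorem
\cite[Chapter~6, \S3]{FW84}.

\begin{theorem}
\label{thm:tree}
Suppose that the walk can leave $S$ from each vertex of $S$. Then $Z(S)>0$, and
the walk started at $x$ is first outside $S$ at $w$ with probability
$Z(S;x\to w)/Z(S)$.
\end{theorem}

We record two identities for such a set $S$. Sorting forests by the last vertex
of $S$ on the path from $x$ gives
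\begin{equation}
Z(S;x\to w)=\sum_{u\in S}Z(S\setminus\{u\};x\to u)\,a(u,w)
\qquad(x\in S,\ w\notin S).
\label{eq:exit}
\end{equation}
Next, fix $u\in S$, and let $h(v)$ be the probability that the walk from $v$ is
outside $S$ before it is at $u$; in particular $h(u)=0$. An
$(S\setminus\{u\})$-forest can be extended by $f(u)=v$ exactly when $v$ does
not lead to $u$. By Theorem~\ref{thm:tree},
\begin{equation}
Z(S)=Z(S\setminus\{u\})\sum_v a(u,v)h(v).
\label{eq:row}
\end{equation}

A \emph{chain} $(V,a)$ is a weighted graph on $\overline V=V\cup\{\top,\bot\}$
with a distinguished \emph{origin} $o\in V$ and with $a(u,u)=0$ for $u\in V$.
The \emph{terminals} $\top$ and $\bot$ are absorbing, and a terminal must be
reachable from every state. The \emph{value} $\val(a)$ is the probability that
the walk from $o$ ends at $\top$.

Our Turing machines have a read-only input tape, and their space bound holds on
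every computation path. A machine has \emph{bounded error} if it accepts with
probability at least $2/3$ or at most $1/3$ on each input. Its running time is
not restricted, and it need not halt. A \emph{one-qubit machine} is a
fair-coin probabilistic machine that also holds one qubit, initially
$|0\rangle$. It may apply the Hadamard gate $H$ or the gate
$T=\operatorname{diag}(1,e^{i\pi/4})$, and it may measure the qubit in the
standard basis. We describe states of the qubit by their Bloch vectors, on
which $H$ and $T$ act as rotations with entries in $\{0,\pm1,\pm1/\sqrt2\}$.
With these operations the machine can prepare any coordinate vector of
$\mathbb R^3$ and can measure along any coordinate axis.

\section{AC$^1$ circuits and PL}
\label{sec:background}

Boolean circuits have NOT gates and AND and OR gates of unbounded fan-in. All
our circuit families are logspace uniform. Polynomial-size families of depth
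$O(1)$ and $O(\log n)$ define $\AC^0$ and $\AC^1$; depth corresponds to time on
a concurrent-read concurrent-write parallel machine \cite{SV84}.

The following are in $\AC^0$ (see \cite{CSV84,Vollmer99}): addition,
subtraction, and comparison of two integers; the maximum of a list of integers;
the sum of $O(\log n)$ integers; and any logspace-computable function of
$O(\log n)$ bits. The number of ones among $B$ bits can be computed in depth
$O(\log B)$, and $\mathrm{NL}\subseteq\AC^1$. We need two further results.

\begin{theorem}[Ajtai \cite{Ajtai93}]
\label{thm:ajtai}
There are uniform $\AC^0$ circuits that output $1$ if at least $3/4$ of their
inputs are $1$, and output $0$ if at most $1/4$ of their inputs are $1$.
\end{theorem}

\begin{theorem}[\cite{NN93,AGHP92}]
\label{thm:bias}
For $\gamma\geq N^{-O(1)}$ one can construct in space $O(\log N)$ a list of
$N^{O(1)}$ strings in $\{0,1\}^N$ on which every nontrivial parity character
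has average at most $\gamma$ in absolute value.
\end{theorem}

The class PL consists of the languages of unbounded-error logspace
probabilistic machines. Such machines can be assumed to run in polynomial time
and never to accept with probability exactly $1/2$. Deciding whether an integer
determinant is positive is complete for PL. For these facts see
\cite{Jung85,AO96}. We also use the simulation mentioned in the introduction.

\begin{theorem}[Watrous \cite{Watrous99b}]
\label{thm:watrous}
For any logspace quantum Turing machine with algebraic amplitudes, with
arbitrary intermediate measurements and no time bound, the set of inputs
accepted with probability greater than $1/2$ is in $\PL$.
\end{theorem}

\section{Main result and applications}
\label{sec:main}

Throughout, $n$ is the length of the input, and so is an upper bound on the
number of vertices.

\begin{theorem}
\label{thm:main}
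For every constant $c$ the following can be done in logspace-uniform $\AC^1$.
Given a weighted graph with floating-point weights, and vertices $o$ and $z$,
output a floating-point number $\widetilde p$ with
$|\widetilde p-p|\leq n^{-c}p$, where $p$ is the probability that the walk from
$o$ ever visits $z$.
\end{theorem}

The proof is given in Section~\ref{sec:proof}. Here we derive its consequences
and compare them with the quantum case.

\begin{corollary}
\label{cor:machines}
Let $s(n)=\Omega(\log n)$ be space-constructible. The language of a
bounded-error space $s$ probabilistic machine with algebraic transition
probabilities has space $O(s)$ uniform circuits of depth $O(s)$ and size
$2^{O(s)}$. In particular, $\BPLi\subseteq\AC^1$.
\end{corollary}
{\bf Proof.}
Form the graph of the $N=2^{O(s)}$ configurations, with the accepting ones
merged into a vertex $z$. Each weight depends on one input symbol and belongs
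to a fixed finite set of algebraic numbers. Replace these numbers by
approximations of relative error $1/(100N)$, which binary search finds in space
$O(s)$. Apply Theorem~\ref{thm:tree} to the set of vertices other than $z$ from
which $z$ is reachable. It expresses the acceptance probability as a ratio of
sums of products of at most $N$ weights, so the replacement changes this
probability by less than $1/20$. Now apply Theorem~\ref{thm:main} and compare
the result with $1/2$.
\qed

\begin{corollary}
\label{cor:forests}
The following are computable in $\AC^1$: the forest sum $Z(S)$ of a weighted
graph, and each entry of the stationary distribution of a strongly connected
weighted graph, both with relative error $n^{-c}$; and the minimum cost of a
spanning arborescence, for nonnegative integer costs written in binary.
\end{corollary}
{\bf Proof.}
Whether $Z(S)=0$ is a reachability question. If $Z(S)>0$, remove the vertices
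of $S$ one by one and apply (\ref{eq:row}) each time. This writes $Z(S)$ as a
product of at most $n$ sums $\sum_v a(u,v)h(v)$. Every $h(v)$ is a hitting
probability, and Theorem~\ref{thm:main} approximates all of them in parallel.
The sums and the product are then evaluated by Theorem~\ref{thm:positive}
below. By the Markov chain tree theorem \cite[Chapter~6, \S3]{FW84}, the
stationary probability of $v$ is proportional to $Z(S_v)\sum_w a(v,w)$, where
$S_v$ consists of all vertices but $v$.

For the last claim, direct arborescences toward the root $v$ and give an edge
of cost $y$ the weight $2^{-\kappa y}$, where $\kappa\geq4n^2$ is a power of
two. If the minimum cost is $y^*$ then
$2^{-\kappa y^*}\leq Z(S_v)\leq n^n2^{-\kappa y^*}$. Any approximation of
$Z(S_v)$ within a factor of two therefore determines $y^*$.
\qed

For comparison, Lov\'asz's parallel algorithm for minimum arborescences
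\cite{Lovasz85} has $O(\log n)$ successive phases, each of which computes
shortest paths.

We turn to machines with a qubit. The equality $\BQLi=\PL$ of \cite{LNY21} was
proved using logarithmically many qubits, and we show that one is enough.

\begin{theorem}
\label{thm:qubit}
A language is in $\PL$ if and only if it is decided with bounded error by a
logspace one-qubit machine. The machine can be taken to halt with probability
$1$.
\end{theorem}
{\bf Proof.}
One direction is Theorem~\ref{thm:watrous}. For the other, a language in PL
gives a polynomial-time logspace procedure that outputs a random sign $\sigma$.
Its mean $\mu$ is positive exactly on the inputs in the language, and
$|\mu|\geq2^{-r}$ for a polynomial $r=r(n)\geq1$. We will add up samples of
$\sigma$ in the angle of the qubit.

First we need a very small rotation. The rotations $H$ and $T$ have finite
order and generate a dense subgroup of $SO(3)$ \cite{BMPRV99}. By the Tits
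alternative \cite{Tits72} this subgroup contains a free group on two generators
$w_0,w_1$. By compactness we may replace the generators by powers and assume
$\|w_0-I\|,\|w_1-I\|\leq1/4$. Define
$w_{k+1}=w_kw_{k-1}w_k^{-1}w_{k-1}^{-1}$. Two noncommuting elements of a free
group generate their subgroup freely. It follows by induction that $w_k$ and
$w_{k+1}$ do not commute, so $w_k\neq I$.

The numbers $d_k=2\|w_k-I\|$ satisfy $d_{k+1}\leq d_kd_{k-1}$, so $\log(1/d_k)$
grows at least as fast as the Fibonacci numbers. For some $k=O(\log n)$, then,
$R=w_k$ is a rotation about a unit vector $\mathbf u$ by an angle
$0<\theta\leq d_k\leq2^{-r}$. It is a word in $H$ and $T$ of polynomial length
$\lambda$. The recursion has depth $k$ and needs $O(1)$ bits per level, so the
machine can apply $R$ or $R^{-1}$. The nonzero number $3-\operatorname{tr}R$
lies in $2^{-\lambda}\mathbb Z[\sqrt2]$, and its Galois conjugate has absolute
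value at most $6$, because the conjugate of $R$ is orthogonal. Hence
$\theta^2\geq3-\operatorname{tr}R\geq4^{-\lambda}/6$, and
$\theta\geq2^{-\lambda-2}$.

Consider the following loop with parameter $\delta=2^{-j}$: stop with
probability $\delta$, and otherwise draw $\sigma$, apply $R^\sigma$, and
repeat. Identify the plane perpendicular to $\mathbf u$ with $\mathbb C$. On
average the loop fixes $\mathbf u$ and multiplies this plane by
\[
\omega=\frac{\delta}{1-(1-\delta)\zeta},\qquad
\text{where }\zeta=\cos\theta+i\mu\sin\theta .
\]
The antisymmetric part of this linear map is
$\mathbf v\mapsto\Im(\omega)\,\mathbf u\times\mathbf v$. For $l\in\{1,2,3\}$,
with indices modulo $3$, \emph{experiment $l$} does one of two things with
equal probability. Either it prepares $\mathbf e_{l+1}$, runs the loop, and
measures along $\mathbf e_{l+2}$; or it exchanges the roles of these two axes
and negates the outcome. The result is a sign with mean $\Im(\omega)u_l$. Now
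\[
\Im(\omega)=\frac{\delta(1-\delta)\mu\sin\theta}{|1-(1-\delta)\zeta|^2}
\]
always has the sign of $\mu$. Put $\xi=|\mu|\sin\theta$, so that
$2^{-r-\lambda-3}\leq\xi\leq1/2$. Since $\theta\leq|\mu|$, we have
$1-\cos\theta\leq\sin^2\theta\leq\xi$, and so the denominator is at most
$(\delta+2\xi)^2$. If $\xi/2<\delta\leq\xi$, this gives
$|\Im(\omega)|\geq1/36$.

Let the experiment choose $j$ uniformly from $\{1,\ldots,J\}$, where
$J\geq r+\lambda+3$ is a polynomially bounded power of two. Its mean is then
$\kappa_\mu u_l$, where $\kappa_\mu$ has the sign of $\mu$ and
$|\kappa_\mu|\geq1/(36J)$. The machine does not know $\mathbf u$, so it
calibrates. It multiplies the result of experiment $l$ by the result of an
independent copy in which $\sigma$ is always $1$, and it adds the three
products. The sum lies in $[-3,3]$ and has mean
$\kappa_\mu\kappa_1\|\mathbf u\|^2=\kappa_\mu\kappa_1$. By Chebyshev's
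inequality, the total of $O(J^4)$ such sums has the sign of $\mu$ with
probability at least $2/3$.
\qed

The theorem extends to all space-constructible $s(n)=\Omega(\log n)$ by
padding. Together with Corollary~\ref{cor:machines} it gives the following.

\begin{corollary}
\label{cor:separation}
Unless $\PL\subseteq\AC^1$, some language is decided with bounded error by a
logspace one-qubit machine and by no logspace probabilistic machine, whatever
its running time. In particular, $\BPLi=\BQLi$ implies $\PL\subseteq\AC^1$.
\end{corollary}

The advantage depends on the qubit being free of noise. Suppose that it is
depolarized after every step with probability $\eta=n^{-c}$, for a positive
integer $c$. Its Bloch vector then has length at most $1-\eta$. Rounding each
coordinate, randomly and without bias, to a neighboring multiple of $\eta/2$
keeps the vector in the unit ball and preserves the density matrix. The machine
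is thus equivalent to a walk on polynomially many pairs of a configuration and
a grid point. The transition probabilities are elements of $\mathbb Q(\sqrt2)$
with $O(\log n)$-bit descriptions, and can be approximated in logspace. As in
Corollary~\ref{cor:machines}, a language that such a machine decides with
bounded error is in $\AC^1$.

\section{Proof of the main theorem}
\label{sec:proof}

We start with an outline. The first obstacle is arithmetic: adding $n$ numbers
with inverse polynomial error is as hard as majority, and cannot be done in
constant depth. Section~\ref{sec:positive} shows that when nothing is
subtracted, successive additions can overlap, so that each costs constant depth
on average.

It then remains to find a subtraction-free algorithm of depth $O(\log n)$. We
eliminate a large set $F$ of states at once, replacing walks through $F$ by
single edges and discarding those longer than a polylogarithmic bound. This
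takes depth $O(\log\log n)$. The walk must leave $F$ quickly, so $F$ cannot
contain a pair of states that pass the walk back and forth for exponentially
long. If all the states form such pairs, $F$ can contain only half of them, and
the total depth would be $O(\log n\log\log n)$. We avoid this loss by first
shortcutting all small traps by exhaustive search. After that, all but an
$O((\log n)^{-1/4})$ fraction of the states can be eliminated, and
$O(\log n/\log\log n)$ stages suffice. Section~\ref{sec:eliminate} constructs
one stage, and Section~\ref{sec:complete} combines the stages.

\subsection{Positive circuits}
\label{sec:positive}

\begin{definition}\em
A \emph{positive circuit} has Boolean wires, and numerical wires that carry
nonnegative real numbers. Its numerical inputs and constants are floating-point
numbers. In addition to Boolean gates, it may have:
\begin{itemize}
\item gates that convert a bit to the number $0$ or $1$;
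\item sums of any fan-in, and products and quotients of two numbers, with
$x/0=0$;
\item \emph{estimate} gates, which take a number $x$ and output bits that either
report $x=0$ or give an integer $e$ with $x/2\leq2^e\leq2x$. We call $0$ or
$2^e$, respectively, the estimate of $x$.
\end{itemize}
A \emph{run} is an assignment to the wires that is consistent with all the
gates. There may be several runs, since estimates are not unique.
\end{definition}

In a positive circuit of polynomial size and depth $O(\log n)$ all exponents
have polynomially many bits. Multiplying by bits and adding selects a number
from a list in constant depth. To \emph{test} $x\leq y$ is to compare the
estimates of $x$ and $y$. The test passes if $4x\leq y$, and if it passes then
$x\leq4y$.

\begin{theorem}
\label{thm:positive}
Let $b=O(\log n)$. For every uniform family of positive circuits of polynomial
size and depth $O(\log n)$ there is a uniform $\AC^1$ family that computes the
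outputs of some run, each with relative error at most $2^{-b}$.
\end{theorem}

For $\#\mathrm{SAC}^1$ circuits, which have no division or estimates, a result
of this kind is proved in \cite{CHW26}. Our proof rests on the following form
of approximate counting. It is known (see \cite{CW24}), and we include a short
argument.

\begin{lemma}
\label{lemma:count}
Let $j\geq1$. There are uniform circuits of depth $O(j)$ and size
$(2^jN)^{O(1)}$ that, given $N$ bits of which $X$ are ones, output $0$ if
$X=0$, and otherwise an integer $\tau$ with $\tau\leq X<(1+2^{-j})\tau$.
\end{lemma}
{\bf Proof.}
Put $\epsilon=2^{-j}$, $A=64/\epsilon^2$, and $B=128A^2$. Fix
$\tau\in\{1,\ldots,N\}$. If $\tau<A$ let $\rho=1$, and otherwise let $\rho$ be
the power of $1/2$ with $A\leq\rho\tau<2A$. A \emph{trial} keeps each position
with probability $\rho$ and sends it to one of $B$ buckets, using two
independently chosen pairwise independent hash functions. The trial succeeds if
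at least $(1+\epsilon/2)\rho\tau$ buckets receive a kept one. For fixed hash
functions this is decided in depth $O(\log B)=O(j)$.

If $X\leq\tau$, Chebyshev's inequality bounds the probability of success by
$4/(\epsilon^2A)=1/16$; it is zero when $\rho=1$. If $X\geq(1+\epsilon)\tau$,
consider just $\lceil(1+\epsilon)\tau\rceil\leq2\tau$ of the ones. Too few of
them are kept with probability at most $8/(\epsilon^2A)=1/8$, and two kept ones
share a bucket with probability at most $(4A)^2/B=1/8$. The trial therefore
succeeds with probability at least $3/4$.

Run all trials in parallel and combine them by Theorem~\ref{thm:ajtai}. We get
a bit for each $\tau$, which is $0$ if $X\leq\tau$ and $1$ if
$X\geq(1+\epsilon)\tau$. When $X>0$, output the least $\tau$ whose bit is $0$.
\qed

\noindent{\bf Proof of Theorem~\ref{thm:positive}.}
Let $d$ be the depth, and put $J_i=b+2+5(d-i)$ and $J=J_0$. For a numerical
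wire at depth $i$ carrying $x$, and for every $2\leq j\leq J_i$, we compute a
floating-point number $x_j$ with an $O(\log n)$-bit mantissa such that
$|x_j-x|\leq2^{-j}x$. This number will be available at Boolean depth
\[
D(i,j)=C(6i+j),
\]
for a large constant $C$. Boolean wires at depth $i$ will be available at depth
$D(i,2)$. The run is defined inductively along with the approximations.

Inputs, constants, Boolean gates, and conversions need only constant depth. An
estimate gate outputs the power of two nearest to $x_2$, which is a legal
answer; zero is always represented exactly. For a product or a quotient, $x_j$
is obtained in constant depth from approximations of index $j+5$ to the two
operands. These are available at depth $D(i-1,j+5)=D(i,j)-C$.

Now let $x=\sum_{l=1}^N y_l$ be a nonzero sum, and put $r=j+5$. We have the
approximations $y_{l,t}$ for $2\leq t\leq r$. Let $2^e$ be the largest power of
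two not exceeding $\max_l y_{l,2}$, and let
$\beta=2^{e-J-\lceil\log N\rceil-1}$. Then $N\beta\leq2^{-J}x$, and the
integers $Y_{l,t}=\lfloor y_{l,t}/\beta\rfloor$ are polynomially bounded. Put
$Y_{l,1}=0$. For $1\leq t\leq r$ we have
$\sum_l|\beta Y_{l,t}-y_l|\leq2\cdot2^{-t}x$, and hence
\[
\beta\sum_l|Y_{l,t}-Y_{l,t-1}|\leq6\cdot2^{-t}x\qquad(2\leq t\leq r).
\]
For each $t$, write the positive and the negative differences
$Y_{l,t}-Y_{l,t-1}$ in unary, and use Lemma~\ref{lemma:count} to total each
kind with relative error $2^{-2(r-t)-1}$. Let $x_j$ be $\beta$ times the signed
sum of these $O(\log n)$ totals. The exact totals telescope to
$\sum_lY_{l,r}$, so
\[
|x_j-x|\leq2\cdot2^{-r}x+\sum_{t=2}^r6\cdot2^{-t}\,2^{-2(r-t)-1}x
\leq8\cdot2^{-r}x\leq2^{-j}x .
\]
The totals of index $t$ are ready at depth $D(i-1,t)+O(r-t+1)$, with an implied
constant that does not depend on $C$. For large $C$ this is at most
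$D(i-1,r)+O(1)$, and so $x_j$ is ready by depth $D(i,j)$. The whole circuit has
polynomial size and depth $O(d+J)=O(\log n)$.
\qed

\subsection{Eliminating states}
\label{sec:eliminate}

In this section $n$ is sufficiently large, $K$ is the largest power of two not
exceeding $(\log n)^{1/4}$, and $m=K^2$. A chain with
$V\subseteq\{1,\ldots,n\}$ is presented to a positive circuit by the
characteristic vector of $V$ and the matrix of weights.

\begin{theorem}
\label{thm:stage}
For every constant $c$ there are uniform positive circuits of polynomial size
and depth $O(\log\log n)$ that, given a chain $(V,a)$, output in every run a
chain $(V',a')$ with the same origin, such that
\[
|V'|-1\leq\frac{640}{K}\,(|V|-1)\qquad\text{and}\qquad
|\val(a')-\val(a)|\leq n^{-c}\val(a).
\]
\end{theorem}

The proof uses three lemmas. The first removes small traps, by making every
transition between nonterminal states unlikely.

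\begin{lemma}
\label{lemma:spread}
A uniform positive circuit of polynomial size and depth $O(\log\log n)$ can
transform a chain $(V,a)$ into a chain $(V,Q)$ with the same value, such that
$Q$ is stochastic and $Q(v,w)\leq2/m$ for all $v,w\in V$.
\end{lemma}
{\bf Proof.}
Let $M=4m^2+m$. For $u\in V$, order the states $w\in V$ by decreasing estimate
of $a(u,w)$, breaking ties by name. Let $\Lambda(u)$ be the list of the first
$M$ states, or of all of $V$ if $|V|<M$. Then
\begin{equation}
a(u,w)\leq4\,a(u,w')\qquad
\text{for }w\in V\setminus\Lambda(u)\text{ and }w'\in\Lambda(u).
\label{eq:list}
\end{equation}
Lemma~\ref{lemma:count} with $2^j\geq M$ determines the ranks up to $M$
exactly, so the lists are computed in depth $O(\log M)$.

Start the walk at $v$, and let $v=v_0,v_1,v_2,\ldots$ be the distinct states it
visits, in order of first appearance. Call $v_i$ \emph{listed} if it belongs to
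$\Lambda(v_0)\cup\cdots\cup\Lambda(v_{i-1})$; terminals are never listed.
Choose $I$ uniformly and independently from $\{1,\ldots,m\}$, and stop on
reaching the first $v_i$, $i\geq1$, such that $i=I$ or $v_i$ is not listed. Let
$Q(v,w)$ be the probability of stopping at $w$. A walk of $Q$ can be realized
as a subsequence of a walk of $a$ that ends at the same terminal. So $(V,Q)$ is
a chain with the same value.

Put $S_i=\{v_0,\ldots,v_{i-1}\}$. By Theorem~\ref{thm:tree} and
(\ref{eq:exit}), conditioned on $v_0,\ldots,v_{i-1}$ the probability that
$v_i=w$ is
\begin{equation}
\pi_i(w)=\sum_{u\in S_i}G_i(u)\,a(u,w),\qquad\text{where }
G_i(u)=\frac{Z(S_i\setminus\{u\};v_{i-1}\to u)}{Z(S_i)},
\label{eq:next}
\end{equation}
for $w\notin S_i$. Suppose that $i\leq m$ and that $w\in V\setminus S_i$ is in
none of the lists $\Lambda(u)$, $u\in S_i$. Each of these lists has at least
$M-m$ members outside $S_i$. By (\ref{eq:list}),
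\[
\pi_i(w)\leq\frac{4}{M-m}\sum_{u\in S_i}G_i(u)\sum_{w'\notin S_i}a(u,w')
=\frac{4}{M-m}=\frac1{m^2}.
\]
Summing over $i$, we stop at $w$ as an unlisted state with probability at most
$1/m$. The event $v_I=w$ also has probability at most $1/m$, since the $v_i$
are distinct. Thus $Q(v,w)\leq2/m$.

It remains to compute $Q$. The number $Q(v,w)$ is the sum, over $1\leq i\leq m$
and over all sequences $v_1,\ldots,v_{i-1}$ of distinct listed states other
than $v$ and $w$, of the product
\[
\pi_1(v_1)\cdots\pi_{i-1}(v_{i-1})\,\pi_i(w)\cdot
\begin{cases}1/m&\text{if $w$ is listed,}\\ (m-i+1)/m&\text{otherwise.}\end{cases}
\]
A sequence is encoded by giving, for each of its members, the index of an
earlier member and a position in that member's list. There are
$(mM)^{O(m)}=n^{o(1)}$ codes, and the circuit treats them all in parallel. For
a fixed code, each $v_j$ is reached from $v$ by following a fixed word of at
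most $m$ list positions. The endpoints of all such words, from all states, are
found by doubling in depth $O(\log m)$. In constant further depth we discard
the codes that are invalid or are not the least code of their sequence.

To compute $G_i(u)$, merge the states outside $S_i$ into one by adding weights.
The numerator and the denominator in (\ref{eq:next}) become sums of at most
$(m+1)^m=n^{o(1)}$ products of at most $m$ factors. All of this has depth
$O(\log m)$.
\qed

The second lemma says when weight can be deleted from a chain without much
effect on its value. A small loss in each row is not enough by itself, because
the weight deleted might be the only way out of a trap. For $u\in V$, call a
function $\phi:\overline V\to[0,\infty)$ \emph{$u$-harmonic} if $\phi(u)=0$
and, for every $x\in V\setminus\{u\}$, $\phi(x)$ is the expected value of
$\phi$ after one step from $x$.

\begin{lemma}
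\label{lemma:delete}
Let $(V,a)$ be a chain, and let $a=a'+a''$ with $a',a''\geq0$. Suppose that
$\delta|V|\leq1/2$, and that for every $u\in V$ and every function $\phi$ that
is $u$-harmonic for $a$,
\[
\sum_v a''(u,v)\phi(v)\leq\delta\sum_v a(u,v)\phi(v).
\]
Then $(V,a')$ is a chain, and $|\val(a')-\val(a)|\leq2\delta|V|\val(a)$.
\end{lemma}
{\bf Proof.}
Write $Z=Z(V)$ and $Z_\top=Z(V;o\to\top)$, so that the value is $Z_\top/Z$. Fix
$u\in V$. Let $h(v)$ be the probability that the walk from $v$ reaches a
terminal before $u$, and let $g(v)$ be the probability that it reaches $\top$
before $u$. Both functions are $u$-harmonic, and neither depends on row $u$ of
$a$. Considering the first visit to $u$ and the excursions from $u$, we get
\[
\val(a)=g(o)+(1-h(o))\,\frac{\sum_v a(u,v)g(v)}{\sum_v a(u,v)h(v)}.
\]
Together with (\ref{eq:row}) this gives
\[
Z=Z(V\setminus\{u\})\sum_v a(u,v)h(v),\qquad
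Z_\top=Z(V\setminus\{u\})\sum_v a(u,v)\phi(v),
\]
where $\phi=g(o)h+(1-h(o))g$ is $u$-harmonic. These are identities between
linear forms in row $u$. They hold for all positive rows, and hence for all
rows. By hypothesis, replacing row $u$ of $a$ by row $u$ of $a''$ therefore
leaves at most a $\delta$ fraction of $Z$ and of $Z_\top$.

For each forest $f$ we have
\[
\prod_u a(u,f(u))-\prod_u a'(u,f(u))
\leq\sum_u a''(u,f(u))\prod_{x\neq u}a(x,f(x)).
\]
So passing from $a$ to $a'$ multiplies each of $Z$ and $Z_\top$ by a factor in
$[1-\delta|V|,1]$. In particular $Z$ remains positive, which means that
$(V,a')$ is a chain, and the bound on the value follows.
\qed

The third lemma finds the set to be eliminated. For $F\subseteq V$ let $Q_F$ be
the restriction of $Q$ to $F\times F$.

\begin{lemma}
\label{lemma:set}
Let $\epsilon=n^{-O(1)}$ be a power of $1/2$. There is an integer
$L=(\log n)^{O(1)}$, and a uniform positive circuit of polynomial size and
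depth $O(\log\log n)$, that finds for any chain $(V,Q)$ as in
Lemma~\ref{lemma:spread} a set $F\subseteq V\setminus\{o\}$ such that
\begin{enumerate}
\item[(a)] $|V\setminus F|-1\leq640(|V|-1)/K$, and
\item[(b)] $Q_F^L(w,x)\leq\epsilon\,W(w,x)$ for all $w,x\in F$, where
$W=\sum_{j=0}^LQ^j$.
\end{enumerate}
\end{lemma}
{\bf Proof.}
Let $t$ be the least even integer with $K^t\geq256n^2/\epsilon$, and put
\[
\gamma=K^{-2t},\qquad \ell=t^2K^4,\qquad
\Delta=8K\lceil\log(32n/\epsilon)\rceil,\qquad L=\ell\Delta .
\]
Note that $1/\gamma$ is polynomially bounded. Take the list of
Theorem~\ref{thm:bias} with $N=n\log K$, and assign $\log K$ of the coordinates
to each state. A string in the list defines the set $C$ of states of $V$ whose
coordinates are all zero. Let $X_v=[v\in C]-1/K$. The Fourier coefficients of
$X_v$ have absolute sum less than $1$. Consequently the average over the list
of any product of the $X_v$ is within $\gamma$ of its expectation for a
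uniformly random string.

For every $C$ in parallel, the circuit computes $q(v)=Q(v,C\cup\{\top,\bot\})$.
It lets $F$ consist of the states $v\in V\setminus(C\cup\{o\})$ for which the
estimate of $q(v)$ is at least $1/(4K)$. Thus
\begin{equation}
Q(v,F)\leq1-\frac1{8K}\qquad(v\in F).
\label{eq:leave}
\end{equation}
It computes the powers of $Q$ and $Q_F$ up to $L$ in depth $O(\log L)$, tests
the inequalities
\[
|V\setminus F|-1\leq160(|V|-1)/K\qquad\text{and}\qquad
Q_F^L(w,x)\leq\epsilon W(w,x)/4\quad(w,x\in F),
\]
and outputs the first $F$ that passes all the tests. Such a set satisfies (a)
and (b). We show that a random $C$ from the list passes with probability at
least $1/2$, whatever estimates are returned.

Fix $v\in V\setminus\{o\}$ and let $Y=\sum_{w\in V}Q(v,w)X_w$. Then
$q(v)\geq1/K+Y$, and
\[
\E[Y^2]\leq\frac1K\sum_{w\in V}Q(v,w)^2+\gamma\leq\frac2{mK}+\gamma .
\]
If $v\notin F$, then $v\in C$ or $q(v)<1/(2K)$. By Chebyshev's inequality this
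has probability at most $1/K+\gamma+4K^2(2/(mK)+\gamma)\leq10/K$. By Markov's
inequality, $|V\setminus F|-1\leq40(|V|-1)/K$ with probability at least $3/4$,
and in that case the first test passes.

Next let $A\subseteq V$ have $\ell$ elements, and let $X=\sum_{v\in A}X_v$. For
a uniformly random string, only tuples in which each index occurs at least
twice contribute to $\E[X^t]$, and there are at most $\ell^{t/2}t^t$ of these.
If $C$ misses $A$ then $|X|=\ell/K$. So, over the list,
\begin{equation}
\Pr[C\cap A=\emptyset]\leq
\frac{\ell^{t/2}t^t+\gamma\ell^t}{(\ell/K)^t}=2K^{-t}.
\label{eq:hit}
\end{equation}
Fix $w,x\in V$. The entry $Q_F^L(w,x)$ is the total weight of the walks of
length $L$ from $w$ to $x$ that stay in $F$. We divide them into two kinds.

Walks with at least $\ell$ distinct states must avoid $C$. By (\ref{eq:hit}),
the expected weight of the walks of this kind that avoid $C$ is at most
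$2K^{-t}W(w,x)$. By Markov's inequality and the choice of $t$, with probability
at least $3/4$ this weight is at most $\epsilon W(w,x)/32$ for all pairs $w,x$
at once.

A walk with fewer than $\ell$ distinct states visits some state $y$ more than
$\Delta$ times. Cut out its first $\Delta$ excursions from $y$ to $y$. What
remains is a walk from $w$ to $x$ of length at most $L$, and the original is
recovered by inserting the excursions at the first visit to $y$. By
(\ref{eq:leave}), the excursions from $y$ that stay in $F$ have total weight at
most $1-1/(8K)$. Walks of this kind therefore have total weight at most
\[
n\left(1-\frac1{8K}\right)^{\Delta}W(w,x)\leq\epsilon W(w,x)/32 .
\]
Hence, with probability at least $3/4$, we have
$Q_F^L(w,x)\leq\epsilon W(w,x)/16$ for all $w,x\in F$, and the remaining tests
pass.
\qed

\noindent{\bf Proof of Theorem~\ref{thm:stage}.}
Apply Lemma~\ref{lemma:spread}, and then Lemma~\ref{lemma:set} with $\epsilon$
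the largest power of two not exceeding $n^{-c-2}$. Let $V'=V\setminus F$. For
$u\in V'$ and $v\in\overline{V'}\setminus\{u\}$, let $a'(u,v)$ be the total
$Q$-weight of the walks from $u$ to $v$ that have at most $L$ interior states,
all of them in $F$. These weights are computed from the powers of $Q_F$ in
depth $O(\log L)$. The bound on $|V'|$ is condition (a).

Define $a^*$ in the same way, but with no limit on the number of interior
states. This is the chain $Q$ observed only outside $F$, with loops deleted, so
$\val(a^*)=\val(Q)=\val(a)$. We apply Lemma~\ref{lemma:delete} to
$a^*=a'+a''$.

Let $u\in V'$ and let $\phi$ be $u$-harmonic for $a^*$. Extend $\phi$ to $F$ by
letting $\phi(x)$ be the expected value of $\phi$ when the walk from $x$ leaves
$F$. The extension is $u$-harmonic for $Q$, and
\[
e:=(Q\phi)(u)=\sum_v a^*(u,v)\phi(v).
\]
Since $Q\phi$ agrees with $\phi$ except at $u$, we have $Q\phi\leq\phi+e$
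pointwise. As $Q$ is stochastic, it follows that $Q^j\phi\leq\phi+je$, and in
particular $(Q^j\phi)(u)\leq je$. A walk counted by $a''$ enters $F$ and then
takes $L$ more steps inside $F$. Using condition (b),
\[
\sum_v a''(u,v)\phi(v)=\sum_{w,x\in F}Q(u,w)\,Q_F^L(w,x)\,\phi(x)
\leq\epsilon\sum_{j=1}^{L+1}(Q^j\phi)(u)\leq\epsilon(L+1)^2e .
\]
Lemma~\ref{lemma:delete} thus applies with $\delta=\epsilon(L+1)^2$, and
$2\delta n\leq n^{-c}$ for large $n$.
\qed

\subsection{Completion of the proof}
\label{sec:complete}

Let a weighted graph and vertices $o,z$ be given. We may assume that $n$ is
large, since the finitely many shorter inputs can be handled by a table. Using
$\mathrm{NL}\subseteq\AC^1$, find the vertices from which $z$ is reachable. If
$o=z$ then $p=1$, and if $z$ is not reachable from $o$ then $p=0$. Otherwise
rename $z$ as $\top$ and make it absorbing, merge the vertices that cannot
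reach $z$ into $\bot$, and delete loops. The result is a chain with origin $o$
and value $p$.

Apply Theorem~\ref{thm:stage} repeatedly, with $c+2$ in place of $c$. Each
stage divides $|V|-1$ by at least $K/640=(\log n)^{\Omega(1)}$, so after
$O(\log n/\log\log n)$ stages we reach a chain with $V=\{o\}$. Its value is
$a(o,\top)/(a(o,\top)+a(o,\bot))$, and in every run this differs from $p$ by at
most $n^{-c-1}p$.

Each stage has depth $O(\log\log n)$. Altogether we have a uniform positive
circuit of polynomial size and depth $O(\log n)$. Evaluating it by
Theorem~\ref{thm:positive}, with $b=\lceil(c+1)\log n\rceil$, proves
Theorem~\ref{thm:main}.
\qed

\begin{thebibliography}{99}
\small

\bibitem{AD11} S.~Aaronson and A.~Drucker. Advice coins for classical and
quantum computation. In {\em Proc.\ ICALP}, 2011. arXiv:1101.5355.

\bibitem{Ajtai93} M.~Ajtai. Approximate counting with uniform constant-depth
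circuits. In {\em Advances in Computational Complexity Theory}, DIMACS Series
13, 1993.

\bibitem{AO96} E.~Allender and M.~Ogihara. Relationships among PL, \#L, and the
determinant. {\em RAIRO Theor.\ Inform.\ Appl.}, 30, 1996.

\bibitem{AGHP92} N.~Alon, O.~Goldreich, J.~H{\aa}stad, and R.~Peralta. Simple
constructions of almost $k$-wise independent random variables. {\em Random
Structures Algorithms}, 3, 1992.

\bibitem{AHSS21} N.~Anari, N.~Hu, A.~Saberi, and A.~Schild. Sampling
arborescences in parallel. In {\em Proc.\ ITCS}, 2021. arXiv:2012.09502.

\bibitem{BCP83} A.~Borodin, S.~Cook, and N.~Pippenger. Parallel computation for
well-endowed rings and space-bounded probabilistic machines. {\em Information
and Control}, 58, 1983.

\bibitem{BMPRV99} P.~O. Boykin, T.~Mor, M.~Pulver, V.~Roychowdhury, and
F.~Vatan. On universal and fault-tolerant quantum computing. In {\em Proc.\
FOCS}, 1999.

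\bibitem{CSV84} A.~Chandra, L.~Stockmeyer, and U.~Vishkin. Constant depth
reducibility. {\em SIAM J.\ Comput.}, 13, 1984.

\bibitem{CHW26} K.~Cheng, S.~Huang, and R.~Wu. High precision
multiplicative-error approximation of $\#\mathrm{SAC}^1$ functions in logspace
uniform $\AC^1$. arXiv:2610.25623, 2026.

\bibitem{CW24} K.~Cheng and Y.~Wang.
$\mathrm{BPL}\subseteq\mathrm{L}\text{-}\AC^1$. In {\em Proc.\ CCC}, 2024.

\bibitem{FGK16} S.~Fomin, D.~Grigoriev, and G.~Koshevoy. Subtraction-free
complexity, cluster transformations, and spanning trees. {\em Found.\ Comput.\
Math.}, 16, 2016.

\bibitem{FW84} M.~Freidlin and A.~Wentzell. {\em Random Perturbations of
Dynamical Systems}. Springer, 1984.

\bibitem{Gill77} J.~Gill. Computational complexity of probabilistic Turing
machines. {\em SIAM J.\ Comput.}, 6, 1977.

\bibitem{GTH85} W.~Grassmann, M.~Taksar, and D.~Heyman. Regenerative analysis
and steady state distributions for Markov chains. {\em Oper.\ Res.}, 33, 1985.

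\bibitem{JS82} M.~Jerrum and M.~Snir. Some exact complexity results for
straight-line computations over semirings. {\em J.\ ACM}, 29, 1982.

\bibitem{Jung85} H.~Jung. On probabilistic time and space. In {\em Proc.\
ICALP}, 1985.

\bibitem{Kitaev97} A.~Kitaev. Quantum computations: algorithms and error
correction. {\em Russian Math.\ Surveys}, 52, 1997.

\bibitem{KLPSS16} R.~Kyng, Y.~T. Lee, R.~Peng, S.~Sachdeva, and D.~Spielman.
Sparsified Cholesky and multigrid solvers for connection Laplacians. In {\em
Proc.\ STOC}, 2016.

\bibitem{LNY21} F.~Le~Gall, H.~Nishimura, and A.~Yakary{\i}lmaz. Quantum
logarithmic space and post-selection. In {\em Proc.\ TQC}, 2021.
arXiv:2105.02681.

\bibitem{Lovasz85} L.~Lov\'asz. Computing ears and branchings in parallel. In
{\em Proc.\ FOCS}, 1985.

\bibitem{NN93} J.~Naor and M.~Naor. Small-bias probability spaces: efficient
constructions and applications. {\em SIAM J.\ Comput.}, 22, 1993.

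\bibitem{OpenAI26} OpenAI. Exact derandomization of logarithmic space:
$\mathrm{L}=\mathrm{RL}=\mathrm{BPL}$. Preprint, github.com/openai/math, 2026.

\bibitem{Saks96} M.~Saks. Randomization and derandomization in space-bounded
computation. In {\em Proc.\ CCC}, 1996.

\bibitem{SV84} L.~Stockmeyer and U.~Vishkin. Simulation of parallel random
access machines by circuits. {\em SIAM J.\ Comput.}, 13, 1984.

\bibitem{TaShma13} A.~Ta-Shma. Inverting well conditioned matrices in quantum
logspace. In {\em Proc.\ STOC}, 2013.

\bibitem{Tits72} J.~Tits. Free subgroups in linear groups. {\em J.\ Algebra},
20, 1972.

\bibitem{TE77} K.~Trivedi and M.~Ercegovac. On-line algorithms for division and
multiplication. {\em IEEE Trans.\ Comput.}, C-26, 1977.

\bibitem{Vollmer99} H.~Vollmer. {\em Introduction to Circuit Complexity}.
Springer, 1999.

\bibitem{Watrous99a} J.~Watrous. Space-bounded quantum complexity. {\em J.\
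Comput.\ System Sci.}, 59, 1999.

\bibitem{Watrous99b} J.~Watrous. On quantum and classical space-bounded
processes with algebraic transition amplitudes. In {\em Proc.\ FOCS}, 1999.
arXiv:cs/9911008.

\end{thebibliography}

\end{document}
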